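\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title{Reflectionless Power Series on Sets of Positive Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

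\begin{abstract}
We extend the Breuer--Simon theorem on right limits of power series from arcs to arbitrary
measurable sets: every right limit is reflectionless on the set where the partial sums are bounded.
This settles a question of Fregoli and a conjecture of Pilatte. For ergodic coefficients, we prove an
analog of Kotani's theorem: almost everywhere on the circle, the series is either reflectionless or
tends to infinity in measure.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper concerns the behavior of a power series $f(z)=\sum_{n=0}^\infty a_nz^n$ on a subset of the
unit circle, $\partial\bbD$, about which we know only that it has positive measure. Breuer and Simon
\cite{BS} showed that natural boundaries can be understood through right limits and reflectionless
sequences, two notions from the theory of Jacobi matrices. The spectral theorems behind their work, due
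to Kotani \cite{Kot} and Remling \cite{Rem}, hold on arbitrary measurable sets, whereas their results on
power series need an arc. Our aim is to close this gap. No spectral theory is used in the proofs.

Let $m$ be normalized Lebesgue measure on $\partial\bbD$, write $\abs{\fre}=m(\fre)$, and set
\[
S_N(z)=\sum_{n=0}^{N-1}a_nz^n .
\]
A \emph{right limit} of a bounded sequence $\{a_n\}_{n=0}^\infty$ is a two-sided sequence
$b_n=\lim_j a_{n+N_j}$, where $N_j\to\infty$. A two-sided sequence with
$\limsup_{\abs n\to\infty}\abs{b_n}^{1/\abs n}\le1$ defines two functions,
\[
f_+(z)=\sum_{n\ge0}b_nz^n\quad(\abs z<1),\qquad f_-(z)=\sum_{n<0}b_nz^n\quad(\abs z>1).
\]
We call $b$ \emph{analytically reflectionless} on an open arc $I$ if $-f_-$ is the analytic continuation
of $f_+$ across $I$. The main theorem of \cite{BS} is the following.

\begin{theorem}[\cite{BS}]\label{T1.1}
If $\{a_n\}$ is bounded and
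\begin{equation}\label{1.1}
\sup_{0<r<1}\int_I\abs{f(r\zeta)}\,dm(\zeta)<\infty ,
\end{equation}
then every right limit is analytically reflectionless on $I$.
\end{theorem}

When \eqref{1.1} fails on every arc, $f$ is said to have a \emph{strong natural boundary}. The case where
$f$ continues analytically across $I$ goes back to Agmon \cite{Ag}. Among later papers, Sauzin--Tiozzo
\cite{ST} use right limits to define a continuation beyond natural boundaries, and Dostoglou--Valettas
\cite{DV} sharpen the results of \cite{BS} on independent random coefficients. We know of no earlier
version of Theorem~\ref{T1.1} for measurable sets.

Say that $b$ is \emph{reflectionless on a measurable set} $\fre\subset\partial\bbD$ if, at a.e.\ point of
$\fre$, both $f_+$ and $f_-$ have finite nontangential limits and these satisfy $f_++f_-=0$. This is
the direct analog of the definition for Jacobi matrices. If $\abs\fre>0$, either half of such a sequence
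determines the other. Here is our analog of Remling's theorem.

\begin{theorem}\label{T1.2}
Let $\{a_n\}$ be bounded and let $\fre\subset\partial\bbD$ be measurable. Suppose there is a sequence
$\{c_n\}$ with $a_n-c_n\to0$ and
\begin{equation}\label{1.2}
\sup_N\,\biggl|\sum_{n=0}^{N-1}c_nz^n\biggr|<\infty\qquad\text{for each }z\in\fre .
\end{equation}
Then every right limit of $\{a_n\}$ is reflectionless on $\fre$.
\end{theorem}

\begin{ex}
Let $a_n=\sum_k\gamma_k\mu_k^n$, where the $\mu_k$ are distinct and dense in $\partial\bbD$,
$\gamma_k\ne0$, and $\sum\abs{\gamma_k}^{1/2}<\infty$ (such series are studied in \cite{ST}). No right limit is
analytically reflectionless on any arc, so \eqref{1.1} always fails. But
$\abs{S_N(z)}\le2\sum_k\abs{\gamma_k}/\abs{1-\mu_kz}<\infty$ a.e., so Theorem~\ref{T1.2} applies on a set
of full measure.
\end{ex}

Theorem~\ref{T1.2} contains Theorem~\ref{T1.1}. In fact, on arcs, the locally uniform version of its
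hypothesis is also necessary.

\begin{theorem}\label{T1.3}
Let $\{a_n\}$ be bounded and let $I$ be an open arc. The following are equivalent.
\begin{enumerate}
\item[(i)] Every right limit is analytically reflectionless on $I$.
\item[(ii)] For each compact $K\subset I$, there is $\{c_n\}$ with $a_n-c_n\to0$ for which the supremum in
\eqref{1.2} is bounded on $K$.
\end{enumerate}
Both hold if $\liminf_{r\uparrow1}\int_I\abs{f(r\zeta)}\,dm<\infty$.
\end{theorem}

As an application, we get a measurable form of Szeg\H{o}'s theorem.

\begin{theorem}\label{T1.4}
If $\{a_n\}$ takes finitely many values and $\sup_N\abs{S_N(z)}<\infty$ for all $z$ in a set of positive
measure, then $\{a_n\}$ is eventually periodic.
\end{theorem}

\begin{remarks}
1. For sets containing an arc, this follows from Duffin--Schaeffer \cite{DS}, as shown by Fregoli
\cite{Fre}. He asked about sets of positive measure and proved that full Hausdorff dimension is not
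enough.

2. For $a_n\in\{0,1\}$, the statement is a conjecture of Pilatte recorded in Bazin--Pylaiev--Tyrrell
\cite[\S1.3]{BPT}, a paper that treats multiplicative sequences.
\end{remarks}

One would like to replace \eqref{1.2} by a condition on $f$ itself, ideally the mere existence of
boundary values on $\fre$. In general this is impossible, and neither \eqref{1.1} nor \eqref{1.2} can be
relaxed by any rate.

\begin{theorem}\label{T1.5}
{\rm(a)} Let $\Psi\colon[0,\infty)\to[0,\infty)$ be continuous with $\Psi(t)=o(t)$ as $t\to\infty$, and
let $\tau_N\to\infty$. There is a sequence with $\abs{a_n}\le1$ for which $f\in H^p$ for all $p<1$,
\[
\sup_{0<r<1}\int\Psi(\abs{f(r\zeta)})\,dm<\infty,\qquad S_N(z)=O(\tau_N)\ \text{ for a.e.\ }z,
\]
and yet every two-sided sequence bounded by $1$ is a right limit.

{\rm(b)} There is a bounded sequence whose partial sums are bounded in measure on $\partial\bbD$ and which
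has the right limit $b_n=\delta_{n0}$.
\end{theorem}

Note that $\delta_{n0}$ is not reflectionless on any set of positive measure. \emph{Bounded in measure on}
$\fre$ means that $\sup_N\abs{\{z\in\fre:\abs{S_N(z)}>C\}}\to0$ as $C\to\infty$.

For ergodic coefficients, on the other hand, the ideal statement is true, and even the weakest kind of
boundedness of $f$ suffices. The following analog of Kotani's theorem is our second main result. In it,
$f_\pm$ are formed from the two-sided sequence $a_n(\omega)$.

\begin{theorem}\label{T1.6}
Let $\{a_n(\omega)\}_{n\in\bbZ}$ be a stationary ergodic process on $(\Omega,\bbP)$ with
$\limsup_{\abs n\to\infty}\abs{a_n}^{1/\abs n}\le1$ almost surely. There is a nonrandom Borel set
$\Sigma\subset\partial\bbD$ with the following properties.
\begin{enumerate}
\item[(a)] Almost surely, $\{a_n(\omega)\}$ is reflectionless on $\Sigma$.
\item[(b)] On $\Omega\times(\partial\bbD\setminus\Sigma)$, both $\abs{f_+(rz)}$ and $\abs{f_-(z/r)}$ tend
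to $\infty$ in $\bbP\times m$ measure as $r\uparrow1$. Moreover, for every $C$,
\begin{equation}\label{1.3}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N(\bbP\times m)\{(\omega,z):z\notin\Sigma,\ \abs{S_n(z)}\le C\}=0 .
\end{equation}
\item[(c)] If $\abs\Sigma>0$, the process is deterministic, that is, $a_0$ is almost surely a measurable
function of $\{a_n\}_{n<0}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C1.7}
If the process in Theorem~\ref{T1.6} is nondeterministic, there are $r_k\uparrow1$ so that, almost surely,
$\abs{f(r_kz)}\to\infty$ for a.e.\ $z$. In particular, almost surely, $f$ has finite radial limits almost
nowhere, and
\[
\int_\fre\Psi(\abs{f(r_kz)})\,dm\to\infty
\]
for every $\fre$ with $\abs\fre>0$ and every Borel function $\Psi\ge0$ with $\Psi(t)\to\infty$ as
$t\to\infty$.
\end{corollary}

\begin{remarks}
1. The growth hypothesis says only that the two series converge. It holds if
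$\bbE\log^+\abs{a_0}<\infty$.

2. Theorem~1.7 of \cite{BS} treats bounded processes, arcs, and $\Psi(t)=t$. General $\Psi$, on arcs, are
obtained in \cite{DV} for independent (not necessarily identically distributed) coefficients; see also
\cite{AP}. For square integrable regular processes, divergence of the $S_N(z)$ follows from the central
limit theorem of Peligrad--Wu \cite{PW}. Stationary processes with a spectral gap are studied in \cite{BSW}.
\end{remarks}

Theorem~\ref{T1.6} also has a consequence for individual sequences. By Theorem~\ref{T1.5}(b), the word
``almost'' in it cannot be dropped.

\begin{corollary}\label{C1.8}
Let $\{a_n\}$ be bounded, with partial sums bounded in measure on $\fre$. Then, for each shift invariant
ergodic probability measure on the set of right limits, almost every right limit is reflectionless on $\fre$.
\end{corollary}

We prove Theorem~\ref{T1.2} in Section~\ref{s2} and Theorem~\ref{T1.3} in Section~\ref{s3}.
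Section~\ref{s4} treats Theorem~\ref{T1.4} and the other examples of \cite{BS}, and Section~\ref{s5}
proves Theorem~\ref{T1.5}. Section~\ref{s6} contains an inequality for polynomials, which is the key to the
proof of Theorem~\ref{T1.6} in Section~\ref{s7}.

One natural question is left open. Must a finite-valued sequence be eventually periodic if $f$ has
nontangential limits on a set of positive measure? The examples of Theorem~\ref{T1.5} take infinitely many
values, and we have not been able to decide this.

\section{Bounded Partial Sums}\label{s2}

This section is devoted to Theorem~\ref{T1.2}. For $\lambda\in\partial\bbD$ and $\alpha>1$, let
$\Gamma_\alpha(\lambda)=\{w\in\bbD:\abs{w-\lambda}\le\alpha(1-\abs w)\}$. We use two classical facts about a
function $g$ analytic in $\bbD$; see \cite[Ch.~XIV, \S1]{Zyg}.
\begin{itemize}
\item (Local Fatou theorem.) The function $g$ has a finite nontangential limit at a.e.\ $\lambda$ for which
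it is bounded in each $\Gamma_\alpha(\lambda)$.
\item (Luzin--Privalov theorem.) If $g$ has nontangential limit $0$ on a set of positive measure, then
$g\equiv0$.
\end{itemize}

The proof of Theorem~\ref{T1.1} continues the tails of $f$ across an arc, which is not possible here.
Instead, we work on each side of the circle separately and pass to weak limits of boundary values. The
contour in the next proof is Privalov's.

\begin{lemma}\label{L2.1}
Let $K\subset\partial\bbD$ be closed and nonempty. Let $\calB(K,C)$ be the set of series
$g=\sum_{n\ge0}\gamma_nz^n$ whose partial sums are all bounded by $C$ on $K$. Each $g\in\calB(K,C)$ is
analytic in $\bbD$ and has nontangential limits a.e.\ on $K$. If $g_j\in\calB(K,C)$ and $g_j\to g$
coefficientwise, then $g\in\calB(K,C)$ and the boundary values converge weak-$*$ in $L^\infty(K)$.
\end{lemma}

\begin{proof}
We have $\abs{\gamma_n}\le2C$, so $g$ is analytic in $\bbD$, and coefficientwise convergence implies pointwise
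convergence there. Clearly $\calB(K,C)$ is closed under such limits. Summation by parts gives
\begin{equation}\label{2.1}
\abs{g(w)}\le C\,\frac{\abs{\zeta-w}}{1-\abs w}\qquad(\zeta\in K,\ w\in\bbD).
\end{equation}
So nontangential limits exist a.e.\ on $K$ and are bounded by $C$.

Let $\rho(\xi)=1-\frac14\dist(\xi,K)$, and let $\Lambda$ be the Lipschitz curve
$\{\rho(\xi)\xi:\xi\in\partial\bbD\}$. If $w=r\rho(\xi)\xi$ with $0<r\le1$ and $\abs w<1$, and $\zeta$ is a
point of $K$ nearest to $\xi$, then $\abs{\zeta-w}\le5(1-\abs w)$. Thus $\abs{g(w)}\le5C$. For $k\in\bbZ$ and
$r<1$, Cauchy's formula reads
\[
\frac1{2\pi i}\oint_\Lambda g(rw)w^{-k-1}\,dw=\gamma_kr^k,
\]
with $\gamma_k=0$ for $k<0$. On $K$ we have $\rho=1$ and, a.e., $\rho'=0$. Letting $r\uparrow1$, we get
\[
\int_Kg(\zeta)\zeta^{-k}\,dm=\gamma_k-\frac1{2\pi i}\int_{\Lambda\cap\bbD}g(w)w^{-k-1}\,dw .
\]
By dominated convergence, the right side is continuous under coefficientwise convergence in $\calB(K,C)$.
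Since trigonometric polynomials are dense in $L^1(K)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
The sequences $a$ and $c$ have the same right limits, so we may assume $a=c$. Then $\fre$ is covered by the
closed sets $K=\{z:\sup_N\abs{S_N(z)}\le C\}$, $C=1,2,\dots$, and it suffices to treat one of them. Put
\[
f_+^{(N)}(z)=\sum_{n=0}^\infty a_{n+N}z^n,\qquad f_-^{(N)}(z)=\sum_{n=-N}^{-1}a_{n+N}z^n .
\]
Then $f_+^{(N)}\in\calB(K,2C)$ and $f_-^{(N)}(1/z)\in\calB(K^*,2C)$, where $K^*=\{\bar z:z\in K\}$. As
$f_-^{(N)}$ is a Laurent polynomial, the identity
\begin{equation}\label{2.2}
f_+^{(N)}+f_-^{(N)}=z^{-N}f
\end{equation}
passes from $\bbD\setminus\{0\}$ to the boundary values a.e.\ on $K$.

Let $b$ be the right limit along $N_j$. By Lemma~\ref{L2.1}, its functions $f_\pm$ have nontangential limits
a.e.\ on $K$, and $f_\pm^{(N_j)}\to f_\pm$ weak-$*$ in $L^\infty(K)$. Since $f\in L^\infty(K)$, the right side
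of \eqref{2.2} tends weak-$*$ to $0$ by the Riemann--Lebesgue lemma. Hence $f_++f_-=0$ a.e.\ on $K$.
\end{proof}

\section{Arcs}\label{s3}

Here we prove Theorem~\ref{T1.3}. The argument is a form of Riemann localization, and condition \eqref{3.1}
below is the local pseudofunction condition of Tauberian theory (see \cite{DeV}).

A bounded two-sided sequence $b$ consists of the Fourier coefficients of a distribution $\beta$ on
$\partial\bbD$. It is analytically reflectionless on $I$ if and only if $\beta$ vanishes on $I$. Indeed,
$\langle\beta,(1-z\bar\zeta)^{-1}\rangle$ is analytic in $z$ off the support of $\beta$, and it equals $f_+$
inside the circle and $-f_-$ outside. The converse holds because
\begin{equation}\label{3.0}
f_+(r\zeta)+f_-(\zeta/r)\to\beta\qquad\text{as distributions when }r\uparrow1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1.3}]
Set $a_n=0$ for $n<0$, and let $\sigma$ be the distribution with coefficients $a_n$. For smooth $\phi$, we
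have $\widehat{\phi\sigma}(n)=\sum_k\hat\phi(k)a_{n-k}$. The limit points of this sequence as $n\to+\infty$
are the numbers $\langle\beta,\phi\rangle$, as $b$ runs through the right limits. So (i) is equivalent to
\begin{equation}\label{3.1}
\lim_{n\to+\infty}\widehat{\phi\sigma}(n)=0\qquad\text{for all }\phi\in C_c^\infty(I).
\end{equation}

Assume \eqref{3.1}. Given $K$, take $\phi\in C_c^\infty(I)$ equal to $1$ near $K$, and let
$c_n=a_n-\widehat{\phi\sigma}(n)$. For $z\in K$,
\[
\sum_{n=0}^{N-1}c_nz^n=\langle\sigma,(1-z^N\bar\zeta^N)\psi_z\rangle,\qquad
\psi_z(\zeta)=\frac{1-\phi(\zeta)}{1-z\bar\zeta}.
\]
This is at most $2\sup_n\abs{a_n}\sum_k\abs{\hat\psi_z(k)}$ in modulus. The $\psi_z$ are smooth, uniformly in
$z\in K$, so (ii) holds.

Assume (ii), and let $K\subset I$ be a closed arc. For any right limit, the left side of \eqref{3.0} is
uniformly bounded on $K$ by \eqref{2.1}, and it tends to $0$ a.e.\ on $K$ by Theorem~\ref{T1.2}. So $\beta$
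vanishes in the interior of $K$, which gives (i).

Finally, if the $\liminf$ in the theorem is finite, then $\phi\sigma$ is a finite measure for
$\phi\in C_c^\infty(I)$, because $f(r\,\cdot)\to\sigma$. Its coefficients tend to $0$ as $n\to-\infty$, since
$a_n=0$ for $n<0$. Rajchman's theorem (see \cite{Ly}) says that the Fourier coefficients of a measure tend to
$0$ at $+\infty$ if they do so at $-\infty$. This gives \eqref{3.1}.
\end{proof}

\section{Szeg\H{o}'s Theorem}\label{s4}

We now deduce Theorem~\ref{T1.4} from the following strengthening of \cite[Thm.~3.1]{BS}.

\begin{theorem}\label{T4.1}
Suppose a bounded sequence $\{a_n\}$ has two distinct right limits that agree on a half-line. If
$a_n-c_n\to0$, then the partial sums of $\sum c_nz^n$ are unbounded for a.e.\ $z\in\partial\bbD$.
\end{theorem}

\begin{proof}
Otherwise, both right limits are reflectionless on a common set of positive measure. Translates of right
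limits are right limits, so we may take the half-line to be $n<0$ or $n\ge0$. For the difference of the two
right limits, one of $f_\pm$ vanishes identically. The other then has nontangential limit $0$ on a set of
positive measure, so it vanishes too. This is a contradiction.
\end{proof}

\begin{remark}
The hypothesis is verified in \cite{BS} for the Rudin--Shapiro sequence, for Hecke's example and its
generalizations, and for the independent random series considered there. In each case, Theorems~\ref{T4.1} and
\ref{T1.3} give a stronger conclusion than a strong natural boundary.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T1.4}]
We use the pigeonhole argument of \cite[\S5]{BS}, credited there to Boas. Suppose $\{a_n\}$ is not
eventually periodic, and fix $p$. Some block of length $p$ occurs at two different places. The sequences
starting at these places must eventually disagree. Their first disagreement gives $M_p,N_p\ge p$ with
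\[
a_{M_p+j}=a_{N_p+j}\quad(-p\le j<0),\qquad a_{M_p}\ne a_{N_p}.
\]
Let $p\to\infty$ along a subsequence. As there are finitely many values, we get two right limits that agree for
$n<0$ and differ at $n=0$. Now apply Theorem~\ref{T4.1} with $c=a$.
\end{proof}

\section{Counterexamples}\label{s5}

In this section, we construct the series of Theorem~\ref{T1.5}. The idea is to hide a prescribed block of
coefficients by multiplying it by a dilated Fej\'er kernel. Products of this kind are a standard device in
Menshov's representation theory; see \cite{KO}. Let $K_D(z)=\sum_{\abs j<D}(1-\abs j/D)z^j$. On
$\partial\bbD$, we have $K_D\ge0$, $\int K_D\,dm=1$, and $K_D\to0$ a.e.

\begin{proof}[Proof of Theorem~\ref{T1.5}]
(a) Let $\Psi_1(t)=\Psi(t)+t/\log(e+t)$ and $C_j=\sup_t(\Psi_1(t)-t/j)$. Put
$\Phi(t)=\inf_{j\ge1}(C_j+t/j)-\inf_{j\ge1}C_j$. Then $\Phi$ is continuous, concave, and nondecreasing,
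with $\Phi(0)=0$, $\Phi(t)=o(t)$, and $\Psi_1\le\Phi+\text{const}$. In particular, $\Phi$ is subadditive and
unbounded. For each $A>0$,
\begin{equation}\label{5.1}
\lim_{D\to\infty}\int\Phi(AK_D)\,dm=0 .
\end{equation}
To see this, use $\Phi(t)\le\min(\Phi(t),\Phi(t_\veps))+\veps t$ for a large $t_\veps$, and bounded
convergence.

Let $Q_k=\sum_{\abs n\le M_k}q_{k,n}z^n$ run through all blocks, of all odd lengths, with entries in
$(\mathbb Q+i\mathbb Q)\cap\overline{\bbD}$. Set
\[
P_k(z)=Q_k(z)K_{D_k}(z^{2M_k+1}).
\]
The coefficients of $P_k$ are bounded by $1$, and they equal $q_{k,n}$ for $\abs n\le M_k$. By \eqref{5.1},
we can choose $D_k\ge2$ with $\int\Phi(\abs{P_k})\,dm\le2^{-k}$. Then $G=\sum_k\abs{P_k}$ satisfies
$\int\Phi(G)\,dm\le1$, so $G<\infty$ a.e.

Choose $N_k$ increasing so quickly that the following hold.
\begin{itemize}
\item The $z^{N_k}P_k$ are polynomials occupying disjoint, increasing intervals of exponents.
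\item $\abs{(r\zeta)^{N_k}P_k(r\zeta)}\le\abs{P_k(\zeta)}+2^{-k}$ for $0<r<1$ and $\zeta\in\partial\bbD$.
\item From the start of the $k$th interval on, $\tau_N$ exceeds the sum of the moduli of the coefficients of
$P_k$.
\end{itemize}
The second condition can be met by using uniform continuity for $r$ near $1$ and the factor $r^{N_k}$ for
the remaining $r$.

Let $f=\sum_kz^{N_k}P_k$. Every sequence bounded by $1$ is a right limit along a subsequence of the $N_k$.
Also, $\abs{f(r\zeta)}\le G(\zeta)+1$, and $\abs{S_N}\le G+\tau_N$ for large $N$. The first bound gives
$\sup_r\int\Psi_1(\abs{f(r\zeta)})\,dm<\infty$, and hence also $f\in H^p$ for $p<1$.

(b) Repeat the construction with $Q_k=1$ and $M_k=k$. Then $\delta_{n0}$ is the right limit along $N_k$.
The coefficients of $K_D$ have total variation $2$, so the initial sections of $K_D(w)$ are bounded by
$2/\abs{1-w}$ on $\partial\bbD$. Thus $\abs{S_N(z)}\le G(z)+2/\abs{1-z^{2k+1}}$ for some $k=k(N)$. The
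distribution of the last term does not depend on $k$.
\end{proof}

\section{Polynomials Bounded on a Measurable Set}\label{s6}

The goal of this section is a local Bernstein--Walsh inequality. It amounts to Lipschitz continuity of a
Green's function at a boundary point, a subject studied by Carleson--Totik \cite{CT}. What we need is a
sufficient condition which holds at a.e.\ point of an \emph{arbitrary} measurable set and which remains
sufficient when two such sets are intersected.

Let $d$ be arc distance, normalized so that $\partial\bbD$ has length $1$. Thus
$4d(\zeta,\xi)\le\abs{\zeta-\xi}\le2\pi d(\zeta,\xi)$. For measurable $E$ and $0<\eta<1/4$, let $E^\eta$ be the
closed set of points that lie in no open arc $J$ with $\abs J\le2\eta$ and $\abs{J\setminus E}>\abs J/4$. Call
$\lambda$ an \emph{$\eta$-regular point} of $E$ if $\lambda\in E^\eta$ and
\begin{equation}\label{6.1}
\int_{d(\zeta,\lambda)<\eta}\frac{d(\zeta,E^\eta)}{d(\zeta,\lambda)^2}\,dm(\zeta)\le\frac1{100}.
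\end{equation}

\begin{lemma}\label{L6.1}
Almost every point of $E$ is $\eta$-regular for all sufficiently small $\eta$.
\end{lemma}

\begin{proof}
As $\eta\downarrow0$, the sets $E^\eta$ increase, and their union contains every density point of $E$.
Marcinkiewicz's theorem \cite[Ch.~IV, \S2]{Zyg} states that, for closed $K$, the integral
$\int d(\zeta,K)d(\zeta,\lambda)^{-2}\,dm(\zeta)$ is finite for a.e.\ $\lambda\in K$. Apply it to
$K=E^{1/k}$, $k\ge5$, and note that $d(\zeta,E^\eta)\le d(\zeta,K)$ for $\eta\le1/k$.
\end{proof}

\begin{theorem}\label{T6.2}
Let $\lambda$ be an $\eta$-regular point of both $E_1$ and $E_2$. If $P$ is a polynomial of degree at most $L$
and $\abs P\le1$ a.e.\ on $E_1\cap E_2$, then
\begin{equation}\label{6.2}
\abs{P(w)}\le\exp\bigl(4(1+\alpha)^2\eta^{-3}L(1-\abs w)\bigr)\qquad\text{for }w\in\Gamma_\alpha(\lambda).
\end{equation}
\end{theorem}

The proof uses the Douglas form, defined for Lipschitz functions on $\partial\bbD$ by
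\[
\calE(g,h)=\iint\frac{(g(\zeta)-g(\xi))\overline{(h(\zeta)-h(\xi))}}{\abs{\zeta-\xi}^2}\,dm(\zeta)\,dm(\xi)
=\sum_n\abs n\,\hat g(n)\overline{\hat h(n)} .
\]

\begin{lemma}\label{L6.3}
Let $u=\log^+\abs P$ on $\partial\bbD$, where $\deg P\le L$. For each Lipschitz $\phi\ge0$,
\[
\calE(u,\phi)\le\frac L2\int\phi\,dm .
\]
\end{lemma}

\begin{proof}
By taking Fej\'er means, we may assume $\phi$ is a trigonometric polynomial. Then
$\ell(g)=\sum\abs n\hat g(n)\overline{\hat\phi(n)}$ is a bounded functional on $L^1$ that kills constants.
Let $\tilde\phi\ge0$ be the harmonic extension of $\phi$. For $\abs c\le1$, the Fourier series of
$\log\abs{1-c\bar\zeta}$ gives
\[
\ell(\log\abs{\,\cdot-c})=\tfrac12\bigl(\hat\phi(0)-\tilde\phi(c)\bigr)\le\tfrac12\hat\phi(0).
\]
The same bound holds for $\abs c>1$, since on the circle $\abs{\zeta-c}=\abs c\,\abs{\zeta-1/\bar c}$. We may
assume $P$ is not constant. Factoring $P-\xi$ gives $\ell(\log\abs{P-\xi})\le\frac L2\hat\phi(0)$. Now
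integrate over $\xi\in\partial\bbD$, using $\log^+\abs P=\int\log\abs{P-\xi}\,dm(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T6.2}]
Let $E=E_1\cap E_2$, $u=\log^+\abs P$, and $U=\{\zeta:d(\zeta,\lambda)<\eta\}$. Put
\[
V(\zeta)=\int_E\frac{dm(\xi)}{\abs{\zeta-\xi}^2}\in[0,\infty].
\]
If $g$ is Lipschitz and vanishes a.e.\ on $E$, restricting the double integral to $\xi\in E$ gives
\begin{equation}\label{6.3}
\int\abs g^2V\,dm\le\calE(g,g).
\end{equation}

We first bound $V$ from below. The arc $U$ meets both $E_i^\eta$, so $\abs E\ge\abs U/2=\eta$ and
$V\ge\eta/4$ everywhere. Now let $\zeta\in U$ and $\max_id(\zeta,E_i^\eta)<t<\eta$. The open arc of length $2t$
centered at $\zeta$ meets both $E_i^\eta$, so it contains a part of $E$ of measure at least $t$. Hence
$V(\zeta)\ge1/(4\pi^2t)$, and therefore
\begin{equation}\label{6.4}
\frac1{V(\zeta)}\le4\pi^2\bigl(d(\zeta,E_1^\eta)+d(\zeta,E_2^\eta)\bigr)\qquad(\zeta\in U).
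\end{equation}

By \eqref{6.3} and Lemma~\ref{L6.3}, $\frac\eta4(\int u\,dm)^2\le\calE(u,u)\le\frac L2\int u\,dm$. Thus
\begin{equation}\label{6.5}
\int u\,dm\le2L/\eta .
\end{equation}

Next, we localize at $\lambda$. For $0<r<1$, let $\chi(\zeta)=(\zeta-r\lambda)^{-1}$ and
$X=\int\abs\chi^2u\,dm<\infty$. For real $u_1,u_2$ and complex $\chi_1,\chi_2$, one has the identity behind
the IMS localization formula,
\[
\abs{\chi_1u_1-\chi_2u_2}^2=(u_1-u_2)(\abs{\chi_1}^2u_1-\abs{\chi_2}^2u_2)+u_1u_2\abs{\chi_1-\chi_2}^2 .
\]
Our choice of $\chi$ satisfies $\abs{\chi(\zeta)-\chi(\xi)}=\abs{\zeta-\xi}\,\abs{\chi(\zeta)}\,\abs{\chi(\xi)}$.
So, by \eqref{6.3} and Lemma~\ref{L6.3},
\begin{equation}\label{6.6}
\int\abs\chi^2u^2V\,dm\le\calE(\chi u,\chi u)=\calE(u,\abs\chi^2u)+X^2\le(X+L)^2 .
\end{equation}
Since $\abs{\zeta-r\lambda}\ge\frac12\abs{\zeta-\lambda}\ge2d(\zeta,\lambda)$, \eqref{6.1} and \eqref{6.4} give
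\[
\int_U\frac{\abs\chi^2}V\,dm\le\frac{2\pi^2}{100}<\frac14 .
\]
By \eqref{6.6} and the Cauchy--Schwarz inequality, $\int_U\abs\chi^2u\,dm\le\frac12(X+L)$. Off $U$, we have
$\abs\chi^2\le1/(4\eta^2)$, so \eqref{6.5} yields
\[
X\le\tfrac12(X+L)+\tfrac12L\eta^{-3}.
\]
Thus $X\le2L\eta^{-3}$. Letting $r\uparrow1$, Fatou's lemma gives
\[
\int\frac{u(\zeta)}{\abs{\zeta-\lambda}^2}\,dm(\zeta)\le2L\eta^{-3}.
\]
For $w\in\Gamma_\alpha(\lambda)$, we have $\abs{\zeta-\lambda}\le(1+\alpha)\abs{\zeta-w}$. Since
$\log\abs{P(w)}$ is at most the Poisson integral of $u$ at $w$, \eqref{6.2} follows.
\end{proof}

\section{Ergodic Power Series}\label{s7}

We turn to Theorem~\ref{T1.6} and its corollaries. Take $\Omega=\bbC^\bbZ$, with $T$ the shift, so that
$a_n(T\omega)=a_{n+1}(\omega)$. On their domains, both $f_+$ and $-f_-$ solve
\begin{equation}\label{7.1}
F(\omega,z)=a_0(\omega)+zF(T\omega,z).
\end{equation}
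Consider the Borel sets $\fre\subset\partial\bbD$ for which \eqref{7.1} has a finite, jointly measurable
solution a.e.\ on $\Omega\times\fre$. This family is closed under countable unions, so it has a member of
largest measure. That member is our set $\Sigma$.

The proof of part (b) adapts the principle that a tight cocycle is a coboundary (see Moore--Schmidt
\cite{MS}). We use weak-$*$ compactness in the following form (see \cite{Ball}). Let $x\mapsto\nu_x^k$ be
measurable families of probability measures on $\bbC$, indexed by a standard finite measure space $(Y,\mu)$.
Along a subsequence, there is a measurable family $\nu_x$ of measures of mass at most $1$ with
\[
\iint\Phi(x,w)\,d\nu_x^k(w)\,d\mu(x)\to\iint\Phi(x,w)\,d\nu_x(w)\,d\mu(x)
\]
for all $\Phi\in L^1(Y;C_0(\bbC))$.

\begin{proof}[Proof of Theorem~\ref{T1.6}(b)]
Let $Y=\Omega\times(\partial\bbD\setminus\Sigma)$ and $\mu=\bbP\times m$. If (b) fails, there are
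$r_k\uparrow1$ or $N_k\to\infty$ such that one of the families
\[
\nu^k_{\omega,z}=\delta_{f_+(\omega,r_kz)},\qquad\delta_{-f_-(\omega,z/r_k)},\qquad
\frac1{N_k}\sum_{n=1}^{N_k}\delta_{S_n(\omega,z)}
\]
has $\inf_k\int_Y\nu^k_{\omega,z}(\{\abs w\le C\})\,d\mu>0$ for some $C$. A subsequential limit $\nu$ is then
nonzero on a set of positive measure.

Let $A_{\omega,z}(w)=a_0(\omega)+zw$, an isometry of $\bbC$. For $\phi\in C_c(\bbC)$,
\[
\int\phi\,d\nu^k_{\omega,z}-\int\phi\circ A_{\omega,z}\,d\nu^k_{T\omega,z}\to0
\]
boundedly and a.e. In the first two cases, this follows from \eqref{7.1}, because
$\phi(a_0+r^{\pm1}zw)\to\phi(a_0+zw)$ uniformly in $w$ as $r\to1$. In the third, it follows from
$S_n(\omega,z)=a_0+zS_{n-1}(T\omega,z)$. Multiply by a bounded function on $Y$, integrate, and use the
invariance of $\bbP$. In the limit, we get
\begin{equation}\label{7.2}
\nu_{\omega,z}=(A_{\omega,z})_*\nu_{T\omega,z}\qquad\text{a.e.}
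\end{equation}
By ergodicity, the mass of $\nu_{\omega,z}$ depends only on $z$. So it is positive a.e.\ on
$\Omega\times\fre$, for some $\fre$ of positive measure disjoint from $\Sigma$.

For a nonzero finite measure $\nu$ on $\bbC$, the function
\[
c\mapsto\int\Bigl(\sqrt{1+\abs{w-c}^2}-\sqrt{1+\abs w^2}\Bigr)\,d\nu(w)
\]
is finite, strictly convex, and asymptotic to $\nu(\bbC)\abs c$ at infinity. So it has a unique minimizer,
$c(\nu)$, which is measurable in $\nu$. Moving both $\nu$ and $c$ by an isometry $A$ changes the function by an
additive constant, so $c(A_*\nu)=Ac(\nu)$. By \eqref{7.2}, $F=c(\nu_{\omega,z})$ solves \eqref{7.1} on
$\Omega\times\fre$. This contradicts the maximality of $\Sigma$.
\end{proof}

For part (a), we must show that a merely measurable solution of \eqref{7.1} forces boundary values to exist.
This is where Theorem~\ref{T6.2} enters.

\begin{lemma}\label{L7.1}
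For a.e.\ $(\omega,\lambda)\in\Omega\times\Sigma$, both $f_+(w)$ and $f_-(1/\bar w)$ are bounded on each
$\Gamma_\alpha(\lambda)$.
\end{lemma}

\begin{proof}
Let $F$ solve \eqref{7.1} on $\Omega\times\Sigma$, and set
$E_C(\omega)=\{z\in\Sigma:\abs{F(\omega,z)}\le C\}$. For a.e.\ $\omega$ and all integers $s<t$, iteration gives
\[
P_{s,t}(z):=\sum_{n=s}^{t-1}a_nz^{n-s}=F(T^s\omega,z)-z^{t-s}F(T^t\omega,z)
\]
for a.e.\ $z\in\Sigma$. Hence
\begin{equation}\label{7.3}
\abs{P_{s,t}}\le2C\qquad\text{a.e.\ on }E_C(T^s\omega)\cap E_C(T^t\omega).
\end{equation}

Arcs with rational endpoints suffice to define $E^\eta$, so the condition that $\lambda$ be $\eta$-regular for
$E_C(\omega)$ is jointly measurable in $(\omega,\lambda)$. By Lemma~\ref{L6.1} and Fubini's theorem, for
a.e.\ $\lambda\in\Sigma$ there are integers $C$ and $1/\eta$ for which
\[
B=\{\omega:\lambda\text{ is an $\eta$-regular point of }E_C(\omega)\}
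\]
has positive probability. Fix such $\lambda$, $C$, and $\eta$. By the ergodic theorem, for a.e.\ $\omega$, the set
$\calT=\{t\in\bbZ:T^t\omega\in B\}$ has a positive density on each half-line. Fix such an $\omega$, fix
$\alpha$, and let $A=4(1+\alpha)^2\eta^{-3}$. Since the densities exist and are positive, there is $D$ so that,
for every $x\ge0$, both $\calT$ and $-\calT$ meet the interval $[x,x+x/(2A)+D]$.

Let $w\in\Gamma_\alpha(\lambda)$ and $y=1-\abs w$. By \eqref{7.3} and Theorem~\ref{T6.2},
\begin{equation}\label{7.4}
\abs{P_{s,t}(w)}\le2Ce^{A(t-s)y}\qquad(s,t\in\calT,\ s<t).
\end{equation}
Let $s_0$ be the least nonnegative element of $\calT$, and let $s_{j+1}$ be the least element that is at least
$s_j+1/y$. Then $ys_j\ge j$, and our choice of $D$ gives
\[
A(s_{j+1}-s_j)y\le A+\tfrac12+AD+\tfrac12ys_j .
\]
Since $\abs w^{s_j}\le e^{-ys_j}$, we obtain
\[
\abs{f_+(w)}\le\sum_{n=0}^{s_0-1}\abs{a_n}+\sum_{j\ge0}\abs w^{s_j}\abs{P_{s_j,s_{j+1}}(w)}
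\le\sum_{n=0}^{s_0-1}\abs{a_n}+2Ce^{A+\frac12+AD}\sum_{j\ge0}e^{-j/2}.
\]
This bound does not depend on $w$.

For $f_-$, write $\overline{f_-(1/\bar w)}=\sum_{n\ge1}\bar a_{-n}w^n$. If $0\le s<t$ belong to $-\calT$, the
terms with $s<n\le t$ add up to $w^{s+1}P^*(w)$, where $P^*$ is a polynomial of degree less than $t-s$ and
$\abs{P^*}=\abs{P_{-t,-s}}$ on $\partial\bbD$. So $P^*$ obeys the bound \eqref{7.4}, and the same summation
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.6}(a) and (c)]
By Lemma~\ref{L7.1}, Fubini's theorem, and the local Fatou theorem, $f_\pm$ have finite nontangential limits
a.e.\ on $\Omega\times\Sigma$. Let $H$ be the sum of these limits. Since $f_+$ and $-f_-$ both solve
\eqref{7.1},
\[
H(\omega,z)=zH(T\omega,z).
\]
For a.e.\ fixed $z$, ergodicity shows that $\abs{H(\cdot,z)}$ is constant. So $H(\cdot,z)$ is either zero or an
$L^2$ eigenfunction of $T$ with eigenvalue $\bar z$. As $L^2(\Omega)$ is separable, there are only countably many
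eigenvalues. Thus $H=0$ a.e., which proves (a).

Suppose $\abs\Sigma>0$, and let $\Omega_1$ be a Borel set of probability one consisting of sequences
reflectionless on $\Sigma$. By the Luzin--Privalov theorem, the map $\omega\mapsto\{a_n(\omega)\}_{n<0}$ is
injective on $\Omega_1$. An injective Borel map between standard Borel spaces has a Borel image and a Borel
inverse \cite[Cor.~15.2]{Kec}. This proves (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1.7}]
By (c), $\abs\Sigma=0$. By (b), $\abs{f(rz)}\to\infty$ in $\bbP\times m$ measure, and hence a.e.\ along some
sequence $r_k\uparrow1$. The remaining claims follow from Fubini's theorem and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1.8}]
Apply Theorem~\ref{T1.6} to the given measure, and suppose $\abs{\fre\setminus\Sigma}=3\delta>0$. Choose $C$ so
that $\abs{\{z\in\fre:\abs{S_N(z)}>C\}}\le\delta$ for all $N$. If $b$ is the right limit along $N_j$, then
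\[
\sum_{k=0}^{n-1}b_kz^k=\lim_{j\to\infty}z^{-N_j}\bigl(S_{N_j+n}(z)-S_{N_j}(z)\bigr).
\]
By Fatou's lemma, the left side exceeds $2C$ in modulus on a subset of $\fre$ of measure at most $2\delta$. So
it is bounded by $2C$ on a subset of $\fre\setminus\Sigma$ of measure at least $\delta$. This holds for all $b$
and $n$, contradicting \eqref{1.3}. Hence $\abs{\fre\setminus\Sigma}=0$, and Theorem~\ref{T1.6}(a) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} E.~Abakumov and A.~Poltoratski, \emph{Pseudocontinuation and cyclicity for random power series},
arXiv:0704.2789.

\bibitem{Ag} S.~Agmon, \emph{Sur les s\'eries de Dirichlet}, Ann. Sci. \'Ecole Norm. Sup. \textbf{66} (1949),
263--310.

\bibitem{Ball} J.~M.~Ball, \emph{A version of the fundamental theorem for Young measures}, in PDEs and
Continuum Models of Phase Transitions, Lecture Notes in Phys. \textbf{344}, Springer, 1989, 207--215.

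\bibitem{BPT} P.-A.~Bazin, I.~Pylaiev, and F.~Tyrrell, \emph{Bounded exponential sums with multiplicative
coefficients}, arXiv:2506.12845.

\bibitem{BSW} A.~Borichev, M.~Sodin, and B.~Weiss, \emph{Spectra of stationary processes on $\bbZ$},
arXiv:1701.03407.

\bibitem{BS} J.~Breuer and B.~Simon, \emph{Natural boundaries and spectral theory}, Adv. Math. \textbf{226}
(2011), 4902--4920; arXiv:1002.0823.

\bibitem{CT} L.~Carleson and V.~Totik, \emph{H\"older continuity of Green's functions}, Acta Sci. Math.
(Szeged) \textbf{70} (2004), 557--608.

\bibitem{DeV} G.~Debruyne and J.~Vindas, \emph{Complex Tauberian theorems for Laplace transforms with local
pseudofunction boundary behavior}, arXiv:1604.05069.

\bibitem{DV} S.~Dostoglou and P.~Valettas, \emph{A probabilistic approach to strong natural boundaries},
Math. Z. \textbf{313} (2026), article 48; arXiv:2510.08717.

\bibitem{DS} R.~J.~Duffin and A.~C.~Schaeffer, \emph{Power series with bounded coefficients}, Amer. J. Math.
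\textbf{67} (1945), 141--154.

\bibitem{Fre} R.~Fregoli, \emph{A note on bounded exponential sums}, arXiv:1912.08626.

\bibitem{Kec} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Kot} S.~Kotani, \emph{Ljapunov indices determine absolutely continuous spectra of stationary random
one-dimensional Schr\"odinger operators}, in Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, 1984,
225--247.

\bibitem{KO} G.~Kozma and A.~Olevskii, \emph{Menshov representation spectra}, J. Anal. Math. \textbf{84}
(2001), 361--393.

\bibitem{Ly} R.~Lyons, \emph{Seventy years of Rajchman measures}, J. Fourier Anal. Appl., Kahane Special Issue
(1995), 363--377.

\bibitem{MS} C.~C.~Moore and K.~Schmidt, \emph{Coboundaries and homomorphisms for non-singular actions and a
problem of H.~Helson}, Proc. London Math. Soc. \textbf{40} (1980), 443--475.

\bibitem{PW} M.~Peligrad and W.~B.~Wu, \emph{Central limit theorem for Fourier transforms of stationary
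processes}, Ann. Probab. \textbf{38} (2010), 2009--2022.

\bibitem{Rem} C.~Remling, \emph{The absolutely continuous spectrum of Jacobi matrices}, Ann. of Math.
\textbf{174} (2011), 125--171.

\bibitem{ST} D.~Sauzin and G.~Tiozzo, \emph{Generalised continuation by means of right limits},
arXiv:1301.1175.

\bibitem{Zyg} A.~Zygmund, \emph{Trigonometric Series}, Vols.~I and II, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
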